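\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Kscr}{\mathcal{K}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\Wscr}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

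\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[A short construction of perverse schobers]{A short construction of
perverse schobers for quasi-symmetric representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{S}penko and Van den Bergh showed that the window categories of a
quasi-symmetric representation of a reductive group form a perverse schober,
which extends a local system due to Halpern-Leistner and Sam. We give a short
proof of their theorem, including the statements on spherical pairs and on
compact objects. The proof is an induction on the Euclidean distance from a
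weight to a slightly translated zonotope. Its geometric inputs are the Koszul
complex, Bott's theorem and Serre duality.
\end{abstract}

\maketitle

\section{Introduction}
When a category of perverse sheaves has a description by linear algebra, one may
replace the vector spaces in that description by triangulated categories.
Kapranov and Schechtman call the result a \emph{perverse schober}
\cite{KSschobers}. For the complexification of a real hyperplane arrangement
$\Hscr$ the linear algebra is in \cite{KS}, and its categorical version, the
notion of an \emph{$\Hscr$-schober}, is in \cite{BKS}. Away from the hyperplanes
an $\Hscr$-schober is a local system of triangulated categories.

\medskip

Variation of GIT quotients is a source of examples. The case of one balanced wall
was treated by Donovan \cite{Donovan}, following Halpern-Leistner and Shipman
\cite{HLShipman}. For arrangements of higher rank one starts with a connected
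reductive group $G$, with maximal torus $T$ and Weyl group $\Wscr$, and a
representation $W$ whose weights span $X(T)_\RR$. One assumes that $W$ is
\emph{quasi-symmetric} \cite{SVdBncr}: the weights on any line through the origin
add up to zero. Put $X=W^\ast$. The weights define a zonotope, and each translate
of it by a point of $X(T)_\RR^\Wscr$ selects finitely many vector bundles on
$X/G$. These generate a subcategory of $D(X/G)$, called a \emph{window}. The
window jumps along a periodic hyperplane arrangement $\Hscr$. Under a genericity
assumption, Halpern-Leistner and Sam \cite{HLSam} assembled the windows of the
chambers into a local system on the \emph{stringy K\"ahler moduli space} (SKMS)
$(X(T)^\Wscr_\CC\setminus\Hscr_\CC)/X(T)^\Wscr$.

\begin{example}\label{ex:rankone}
Let $G=G_m$ and let $a$ be the sum of the positive weights. Write $P_m$ for the
twist of $\Oscr_X$ by the character $m$. The zonotope is an interval of length
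$a$. At a suitable wall the window is generated by $P_0,\dots,P_a$. Moving to the
right we lose $P_0$, and moving to the left we lose $P_a$. The Koszul complex $K$
on the coordinates of positive weight has $P_a$ and $P_0$ as its two ends, so it
makes up for either loss. Moreover $\Hom^\ast(P_m,K)=0$ for $m>0$ and
$\Hom^\ast(K,P_m)=0$ for $m<a$. The schober axioms follow from these facts and
their analogues for the negative weights.
\end{example}

The purpose of this note is to give a short proof of the following result of
\v{S}penko and Van den Bergh.

\begin{theorem}[{\cite[Theorem 1.2]{SVdB}}]\label{th:main}
There is a perverse schober on $X(T)^\Wscr_\CC/X(T)^\Wscr$ whose restriction to
the SKMS is the local system of \cite{HLSam}.
\end{theorem}

As in \cite{SVdB}, a schober on the quotient means an equivariant
$\Hscr$-schober on $X(T)^\Wscr_\CC$. The full statement, which needs no
genericity assumption, is Proposition \ref{prop:schober} below. It is
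\cite[Proposition 5.1]{SVdB}.

\medskip

What Example \ref{ex:rankone} does not show is that several weights may leave the
window at once, and that the complex which should eliminate one of them may
involve the others. The main problem is to prove that the elimination stops. In
\cite{SVdB} this is the subject of the appendix. There one maximizes a function
on each cone of the normal fan of the zonotope, compares the maxima using a
parametrization of the faces, and studies the stabilizers of faces in $\Wscr$ to
see that the maximizer is antidominant. Two other routes are indicated in
\cite[Remarks A.5, A.6]{SVdB}. They rest on the semi-orthogonal decompositions of
\cite{HL} and \cite{SVdBsod} respectively.

We translate the zonotope by a small vector $\varepsilon$ and use induction on
the distance from a weight to the translate (Proposition \ref{prop:key}). The
nearest point tells us which Koszul complex to take, and the one-line estimate
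\eqref{eq:descent} shows that the distance drops. The original window consists
exactly of the weights at distance at most $\|\varepsilon\|$, so the induction
stays inside it. Taking nearest points commutes with $\Wscr$, so antidominance
may simply be assumed. This replaces the appendix of \cite{SVdB}. We also do
without two ingredients of the main text of loc.\ cit.: the finite global
dimension theorem of \cite{SVdBncr}, which is used there to control the adjoints,
and the face by face matching of generators under duality.

\medskip

Several ideas are borrowed. The complexes in \S\ref{sec:koszul} and the first
half of Lemma \ref{lem:orth} come from \cite[\S11.2]{SVdBncr}, and the formula
for their duals is in \cite[Chapter 5]{Weyman}; we include proofs. The general
plan is that of \cite{SVdB}: obtain one semi-orthogonal decomposition from a
small translation, a second one from duality, and transitivity from
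orthogonality along a ray. Recovering a window by enlarging a translate is
suggested in \cite[Remark A.6]{SVdB}, with a dilation where we use a metric
neighbourhood. Selecting cocharacters by means of a Euclidean norm goes back to
Kempf \cite{Kempf}. Such a norm also orders the summands in the decompositions
which Bu, P\u{a}durariu and Toda \cite{BPT} attach to a window on a
quasi-symmetric stack, and the order used in our induction is a close relative of
theirs. For other points of view on these wall-crossings see \cite{HuangZhou}
(Lagrangian skeleta, for tori) and \cite{HaraHirano} (mutations of
non-commutative resolutions).

\section{Notation and conventions}\label{sec:notation}
The ground field is algebraically closed of characteristic zero. We fix a Borel
subgroup $B\supset T$ of $G$. The positive roots are those which do not occur in
$B$, and $\rho$ is their half sum. For dominant $\chi\in X(T)$ we have the
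irreducible representation $V(\chi)=\Ind_B^G\chi$. We give $E=X(T)_\RR$ a
$\Wscr$-invariant inner product $(-,-)$. A vector $\lambda\in E$ is
\emph{antidominant} if $(\lambda,\alpha)\ge0$ for all roots $\alpha$ of $B$.
Every $\Wscr$-orbit contains such a vector.

It is convenient to use the shifted lattice $\Lambda=\rho+X(T)$, which is stable
under $\Wscr$ and under $-1$. Bott's theorem \cite[II.5.5]{Jantzen} says the
following.
\begin{quote}
Let $\mu\in\Lambda$. If $\chi+\rho\in\Wscr\mu$ for a dominant $\chi$, then
$\RInd_B^G(\mu-\rho)$ is a shift of $V(\chi)$. If there is no such $\chi$, then
$\RInd_B^G(\mu-\rho)=0$.
\end{quote}

The weights of $W$, listed with multiplicity, are $\beta_1,\dots,\beta_n$, and
$X=\Spec\Sym W$. For $I\subset\{1,\dots,n\}$ and $\lambda\in E$ we put
\[
\beta_I=\sum_{i\in I}\beta_i,\qquad
I_\lambda=\{i\mid(\lambda,\beta_i)>0\},\qquad
\beta_\lambda=\beta_{I_\lambda}.
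\]
We work in the unbounded quasi-coherent derived category $D(X/G)$. Its compact
objects are the perfect complexes, and $\DD$ denotes the duality
$R\mathcal{H}om(-,\Oscr_X)$ on them. We write $\Hom^\ast$ for morphisms of all
degrees. As $X$ is affine and $G$ is reductive,
\begin{equation}\label{eq:hom}
\Hom^\ast(V(\chi)\otimes\Oscr_X,M)=\Hom_G(V(\chi),H^\ast(M)).
\end{equation}
For $\mu\in\Lambda$ we put
\[
P_\mu=\RInd_B^G(\mu-\rho)\otimes\Oscr_X.
\]
By Bott's theorem $P_\mu$ depends, up to shift, only on the orbit $\Wscr\mu$.

\medskip

For a set $\Sscr$ of perfect complexes, $\Loc\Sscr$ is the subcategory
\emph{generated} by $\Sscr$, i.e.\ the smallest strictly full triangulated
subcategory of $D(X/G)$ which contains $\Sscr$ and is closed under coproducts. We
use two standard facts \cite{Neeman}. The inclusion of $\Loc\Sscr$ has a right
adjoint which preserves coproducts. The category $(\Loc\Sscr)^c$ of its compact
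objects consists of the perfect complexes in $\Loc\Sscr$, and it is the thick
closure of $\Sscr$.

A \emph{semi-orthogonal decomposition} $\Escr=\la\Ascr,\Bscr\ra$ is a pair of
full triangulated subcategories with $\Hom^\ast(\Bscr,\Ascr)=0$, such that each
$M\in\Escr$ lies in a triangle $M'\to M\to M''\to$ with $M'\in\Bscr$,
$M''\in\Ascr$. Then $M\mapsto M'$ is right adjoint to the inclusion of $\Bscr$
and induces an equivalence $\Escr/\Ascr\to\Bscr$. The functor
$\Ascr\to\Escr/\Bscr$ is an equivalence as well.

\begin{lemma}\label{lem:formal}
Let $\Sscr,\Sscr'$ be sets of perfect complexes with
$\Hom^\ast(\Sscr',\Sscr)=0$. Then
$\Loc(\Sscr\cup\Sscr')=\la\Loc\Sscr,\Loc\Sscr'\ra$, and this decomposition
restricts to the compact objects.
\end{lemma}
\begin{proof}
Let $\gamma$ be right adjoint to the inclusion of $\Loc\Sscr'$, and consider the
functorial triangle $\gamma M\to M\to\gamma'M\to$. Both functors are exact and
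preserve coproducts. The functor $\gamma$ fixes $\Sscr'$ and kills $\Sscr$, while
$\gamma'$ does the opposite. So $\gamma$ kills $\Loc\Sscr$, the functor $\gamma'$
maps $\Loc(\Sscr\cup\Sscr')$ to $\Loc\Sscr$, and both preserve the thick closure
of $\Sscr\cup\Sscr'$.
\end{proof}

\section{Schobers on hyperplane arrangements}\label{sec:schobers}
\subsection{Definitions}\label{sec:defs}
We follow \cite{BKS} and \cite[\S3]{SVdB}. Let $\Hscr$ be a locally finite
arrangement of affine hyperplanes in a real vector space, and let $\Cscr$ be its
set of relatively open cells. We write $C'\le C$ if $C'\subset\overline{C}$. A
triple $(C_1,C_2,C_3)$ of cells with a common face is \emph{collinear} if
$\xi_2\in[\xi_1,\xi_3]$ for some $\xi_i\in C_i$.

\begin{definition}
An \emph{$\Hscr$-schober} consists of triangulated categories
$(\Escr_C)_{C\in\Cscr}$ and exact functors $\delta_{CC'}:\Escr_C\to\Escr_{C'}$
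for $C'\le C$, which form a pseudo-functor and have right adjoints
$\gamma_{C'C}$. There are three axioms.
\begin{enumerate}
\item[(M)] The units $\id\to\gamma_{C'C}\delta_{CC'}$ are invertible. Hence
$\phi_{C_1C_2}=\gamma_{C'C_2}\delta_{C_1C'}$ does not depend on the common face
$C'$ of $C_1$ and $C_2$.
\item[(I)] If $C_1\neq C_2$ have the same affine span and a common facet, then
$\phi_{C_1C_2}$ is an equivalence.
\item[(T)] If $(C_1,C_2,C_3)$ is collinear, then the map
$\phi_{C_2C_3}\phi_{C_1C_2}\to\phi_{C_1C_3}$ given by the counit is invertible.
\end{enumerate}
\end{definition}

The underlying local system on the complement of $\Hscr_\CC$ has fiber $\Escr_C$
over a chamber $C$. A chamber $C_1$ is joined to an adjacent chamber $C_2$ by two
half turns around the complexified wall, and these act by $\phi_{C_1C_2}$ and
$\phi_{C_2C_1}^{-1}$. Which is which is a global choice of orientation, reversed
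by complex conjugation.

\subsection{Equivariance}\label{sec:equiv}
Let a group $\Gscr$ act by affine maps preserving $\Hscr$. An $\Hscr$-schober is
\emph{$\Gscr$-equivariant} if it comes with exact functors
$\Escr_C\to\Escr_{gC}$ which are coherently compatible with the group law and
with the $\delta$'s. Suppose that the $\Escr_C$ are full subcategories of one
category and that the $\delta$'s are inclusions. Then any action of $\Gscr$ on
the ambient category with $g\Escr_C=\Escr_{gC}$ provides such a structure.

\subsection{Spherical pairs}
Subcategories $\Escr_+,\Escr_-$ of a triangulated category $\Escr$ form a
\emph{mutation spherical pair} if there are semi-orthogonal decompositions
\begin{equation}\label{eq:four}
\Escr=\la\Dscr_+,\Escr_+\ra=\la\Escr_-,\Dscr_+\ra
=\la\Dscr_-,\Escr_-\ra=\la\Escr_+,\Dscr_-\ra.
\end{equation}
See \cite{HLShipman} and \cite[\S3.4]{SVdB} for the relation with spherical
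functors.

\section{The zonotope and the SKMS}\label{sec:skms}
\emph{In the rest of the paper $W$ is quasi-symmetric and its weights span $E$.}
For $\xi\in E^\Wscr$ consider the $\Wscr$-stable zonotope
\[
\Delta_\xi=\xi+\Bigl\{\sum_i a_i\beta_i\Bigm| -\tfrac12\le a_i\le0\Bigr\}.
\]
The minimum of $(\lambda,-)$ on $\Delta_\xi$ is
\begin{equation}\label{eq:min}
u_\lambda(\xi)=(\lambda,\xi-\tfrac12\beta_\lambda).
\end{equation}
Let $L$ run through the lines spanned by non-zero weights. By quasi-symmetry the
weights on the two halves of $L$ have opposite sums $\pm b_L$. Hence
\begin{equation}\label{eq:lines}
\Delta_0=\sum_L\,[-\tfrac12,\tfrac12]\,b_L,
\end{equation}
and in particular $-\Delta_\xi=\Delta_{-\xi}$.

\begin{lemma}\label{lem:zonotope}
If $(\lambda,-)$ attains its minimum on $\Delta_\xi$ at $p$, then
$p+\beta_I\in\Delta_\xi$ for all $I\subset I_\lambda$.
\end{lemma}
\begin{proof}
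Choose the signs so that $(\lambda,b_L)\ge0$, and write $p=\xi+\sum_Lt_Lb_L$ with
$|t_L|\le\frac12$. By minimality $t_L=-\frac12$ whenever $(\lambda,b_L)>0$. The
vector $\beta_I$ is a combination of these same $b_L$ with coefficients in
$[0,1]$. Now use \eqref{eq:lines}.
\end{proof}

Let $\Hscr$ be the arrangement induced on $E^\Wscr$ by the hyperplanes $\mu-H$,
where $\mu\in\Lambda$ and $H$ is the affine span of a facet of $\Delta_0$. This
is the arrangement of \cite[\S4]{SVdB}. It is locally finite and invariant under
translation by $X(G)=X(T)^\Wscr$, and the SKMS is
$(E^\Wscr_\CC\setminus\Hscr_\CC)/X(G)$.

For $\mu\in\Lambda$ the set
$\{\xi\in E^\Wscr\mid\mu\in\Delta_\xi\}=(\mu-\Delta_0)\cap E^\Wscr$ is closed and
is a union of cells. So the finite set $\Lambda\cap\Delta_\xi$ depends only on
the cell containing $\xi$, and it can only grow when we pass to a face of that
cell.

\section{The schober of a quasi-symmetric representation}
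\subsection{Main result}
The window at $\xi\in E^\Wscr$ is
\[
\Escr_\xi=\Loc\{P_\mu\mid\mu\in\Lambda\cap\Delta_\xi\}.
\]
By Bott's theorem it is also generated by the bundles $V(\chi)\otimes\Oscr_X$
with $\chi$ dominant and $\chi+\rho\in\Delta_\xi$, which is the definition in
\cite[\S5.1]{SVdB}. Let $\gamma_\xi:D(X/G)\to\Escr_\xi$ be right adjoint to the
inclusion. By \S\ref{sec:skms} we may write $\Escr_C=\Escr_\xi$ and
$\gamma_C=\gamma_\xi$ for $\xi\in C$, and for $C'\le C$ we have an inclusion
$\delta_{CC'}:\Escr_C\to\Escr_{C'}$. Thus
\[
\gamma_{C'C}=\gamma_C|_{\Escr_{C'}},\qquad
\phi_{C_1C_2}=\gamma_{C_2}|_{\Escr_{C_1}}.
\]
The group $X(G)$ acts on $D(X/G)$ by tensor product.

\begin{proposition}\label{prop:schober}
The categories $\Escr_C$ and the functors $\delta_{CC'}$, $\gamma_{C'C}$ form an
$X(G)$-equivariant $\Hscr$-schober. In addition:
\begin{enumerate}
\item if $(C_1,C,C_2)$ is collinear and $C<C_1,C_2$, then
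$\Escr_{C_1},\Escr_{C_2}\subset\Escr_C$ is a mutation spherical pair;
\item all of this remains true for the categories $\Escr_C^c$.
\end{enumerate}
\end{proposition}

\subsection{Koszul complexes}\label{sec:koszul}
The map $\pi:X/B\to X/G$ is a $G/B$-bundle, and on underlying representations
$R\pi_\ast$ is $\RInd_B^G$. In particular
$P_\mu=R\pi_\ast((\mu-\rho)\otimes\Oscr_X)$.

Let $\lambda\in E$ be antidominant. The sum $W_\lambda\subset W$ of the weight
spaces with $(\lambda,\beta_i)>0$ is then $B$-stable. It cuts out a $B$-stable
subspace $X_\lambda=\Spec\Sym(W/W_\lambda)$ of $X$. For $\mu\in\Lambda$ put
\[
K_{\lambda,\mu}=R\pi_\ast\bigl((\mu-\rho)\otimes\Oscr_{X_\lambda}\bigr).
\]

\begin{lemma}\label{lem:koszul}
There is a map $P_\mu\to K_{\lambda,\mu}$ whose cone is a finite iterated
extension of shifts of the $P_{\mu+\beta_I}$ with
$\emptyset\ne I\subset I_\lambda$. In particular $K_{\lambda,\mu}$ is perfect.
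\end{lemma}
\begin{proof}
The Koszul resolution of $\Oscr_{X_\lambda}$ has terms
$\wedge^jW_\lambda\otimes\Oscr_X$, $j\ge0$. The composition factors of the
$B$-representation $\wedge^jW_\lambda$ are the characters $\beta_I$ with
$I\subset I_\lambda$, $|I|=j$. Twist by $\mu-\rho$ and apply $R\pi_\ast$.
\end{proof}

\subsection{Duality and orthogonality}
The relative canonical bundle of $\pi$ is given by the character $-2\rho$. So
Serre duality for $\pi$ reads
$\DD R\pi_\ast F\cong R\pi_\ast((-2\rho)\otimes\DD F)[\dim G/B]$. The Koszul
resolution gives
$\DD\Oscr_{X_\lambda}\cong(-\beta_\lambda)\otimes\Oscr_{X_\lambda}[-|I_\lambda|]$.
Hence, up to shift,
\begin{equation}\label{eq:dual}
\DD P_\mu\cong P_{-\mu},\qquad
\DD K_{\lambda,\mu}\cong K_{\lambda,-\mu-\beta_\lambda}.
\end{equation}
The first formula shows that $\DD\Escr^c_\xi=\Escr^c_{-\xi}$.

\begin{lemma}\label{lem:orth}
Let $\lambda$ be antidominant, $\mu\in\Lambda$ and $\xi\in E^\Wscr$.
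\begin{enumerate}
\item If $(\lambda,\mu)<u_\lambda(\xi)$ then
$\Hom^\ast(\Escr_\xi,K_{\lambda,\mu})=0$.
\item If $(\lambda,\mu)>u_\lambda(\xi)$ then
$\Hom^\ast(K_{\lambda,\mu},\Escr_\xi)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The composition factors of the $B$-representations
$(\mu-\rho)\otimes\Sym^j(W/W_\lambda)$ are characters $\nu-\rho$ with
$(\lambda,\nu)\le(\lambda,\mu)<u_\lambda(\xi)$. Such a $\nu$ lies outside
$\Delta_\xi$, and so does its $\Wscr$-orbit. By Bott's theorem, no $V(\chi)$ with
$\chi+\rho\in\Delta_\xi$ occurs in $H^\ast(K_{\lambda,\mu})$. We conclude by
\eqref{eq:hom}.

(2) By \eqref{eq:min} the hypothesis is equivalent to
$(\lambda,-\mu-\beta_\lambda)<u_\lambda(-\xi)$. So (1) and \eqref{eq:dual} give
$\Hom^\ast(K_{\lambda,\mu},\Escr_\xi^c)=0$. This suffices because
$K_{\lambda,\mu}$ is compact.
\end{proof}

\subsection{Moving the window}
We call $\varepsilon\in E^\Wscr$ \emph{small for $\xi$} if every point of
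$\Lambda$ at distance at most $2\|\varepsilon\|$ from $\Delta_\xi$ belongs to
$\Delta_\xi$. As $\Delta_\xi$ is compact and $\Lambda$ is a translate of a
lattice, all sufficiently short vectors are small. The condition is unaffected by
changing the sign of $\xi$ or of $\varepsilon$.

\begin{proposition}\label{prop:key}
Let $\varepsilon$ be small for $\xi$. There is a finite set
$\Kscr\subset\Escr_\xi^c$ of complexes $K_{\lambda,\mu}$ with
$(\lambda,\varepsilon)>0$ such that
\begin{enumerate}
\item $\Escr_\xi$ is generated by $\Escr_{\xi+\varepsilon}$ and $\Kscr$;
\item $\Hom^\ast(\Escr_{\xi+t\varepsilon},\Kscr)=0
=\Hom^\ast(\Kscr,\Escr_{\xi-t\varepsilon})$ for all $t\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $d(\mu)$ be the distance from $\mu$ to $\Delta_{\xi+\varepsilon}$. It differs
from the distance to $\Delta_\xi$ by at most $\|\varepsilon\|$. Since
$\varepsilon$ is small, we get
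\begin{equation}\label{eq:ball}
\Lambda\cap\Delta_\xi=\{\mu\in\Lambda\mid d(\mu)\le\|\varepsilon\|\}.
\end{equation}
The elements of this set with $d(\mu)=0$ give the generators of
$\Escr_{\xi+\varepsilon}$. We attach one complex to each of the remaining
$\Wscr$-orbits, and let $\Kscr$ be the set of these complexes.

Let $\mu$ be in such an orbit, let $p$ be the point of $\Delta_{\xi+\varepsilon}$
nearest to $\mu$, and put $\lambda=p-\mu\neq0$. Replacing $\mu$ by $w\mu$
replaces $\lambda$ by $w\lambda$, so we may choose $\mu$ in its orbit such that
$\lambda$ is antidominant. Our complex is $K_{\lambda,\mu}$.

Being the nearest point, $p$ minimizes $(\lambda,-)$ on the convex set
$\Delta_{\xi+\varepsilon}$. Let $\emptyset\ne I\subset I_\lambda$. By Lemma
\ref{lem:zonotope} and convexity, $p+(1-s)\beta_I\in\Delta_{\xi+\varepsilon}$ for
$0\le s\le1$. As $(\lambda,\beta_I)>0$, for $s>0$ close to $0$ we find
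\begin{equation}\label{eq:descent}
d(\mu+\beta_I)\le\|\lambda-s\beta_I\|<\|\lambda\|=d(\mu).
\end{equation}
So by Lemma \ref{lem:koszul} the cone of $P_\mu\to K_{\lambda,\mu}$ is built from
objects $P_\nu$ with $d(\nu)<d(\mu)$. In view of \eqref{eq:ball} this gives
$K_{\lambda,\mu}\in\Escr_\xi^c$. It also gives (1), by induction over the
finitely many values of $d$ on $\Lambda\cap\Delta_\xi$.

Finally, since $\mu\in\Delta_\xi$ we have
\[
u_\lambda(\xi)\le(\lambda,\mu)<(\lambda,p)=u_\lambda(\xi+\varepsilon).
\]
As $u_\lambda(\xi+t\varepsilon)=u_\lambda(\xi)+t(\lambda,\varepsilon)$, it
follows that $(\lambda,\varepsilon)>0$ and that
$u_\lambda(\xi-t\varepsilon)<(\lambda,\mu)<u_\lambda(\xi+t\varepsilon)$ for
$t\ge1$. Now (2) follows from Lemma \ref{lem:orth}.
\end{proof}

\begin{remark}
For $\varepsilon$ short enough, $\lambda$ is the projection of $\varepsilon$ onto
the inner normal cone of $\Delta_\xi$ at $\mu$. So it spans the ray which is
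found by maximization in \cite[Appendix A]{SVdB}. We do not use this. The
advantage of describing $\lambda$ by a nearest point is that
\eqref{eq:descent} only requires us to exhibit one point of the zonotope, so that
different normal cones never have to be compared.
\end{remark}

\subsection{Mutation spherical pairs}
\begin{corollary}\label{cor:pair}
If $\varepsilon$ is small for $\xi$, then the categories
$\Escr_\pm=\Escr_{\xi\pm\varepsilon}$ form a mutation spherical pair in
$\Escr_\xi$. The four decompositions \eqref{eq:four} restrict to the compact
objects.
\end{corollary}
\begin{proof}
Let $\Kscr$ and $\Kscr'$ be given by Proposition \ref{prop:key} for
$(\xi,\varepsilon)$ and $(-\xi,\varepsilon)$ respectively, and put
$\Sscr=\Kscr\cup\DD\Kscr'\subset\Escr_\xi^c$. The duality $\DD$ reverses arrows
and takes $\Escr^c_{-\xi\pm\varepsilon}$ to $\Escr^c_\mp$. So part (2) of the
proposition gives
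\[
\Hom^\ast(\Escr_+^c,\Sscr)=0=\Hom^\ast(\Sscr,\Escr_-^c).
\]
By part (1), $\Escr_\xi^c$ is the thick closure of $\Escr^c_+\cup\Kscr$, and also
of $\Escr^c_-\cup\DD\Kscr'$. With $\Dscr_+=\Loc\Sscr$, Lemma \ref{lem:formal}
therefore yields $\Escr_\xi=\la\Dscr_+,\Escr_+\ra=\la\Escr_-,\Dscr_+\ra$, and the
same for compact objects. Replacing $\varepsilon$ by $-\varepsilon$ gives the
other two decompositions.
\end{proof}

\subsection{Proof of Proposition \ref{prop:schober}}
The $\delta$'s are inclusions of full subcategories, so they form a functor and
(M) holds. For $\chi\in X(G)$ we have $\chi\otimes P_\mu\cong P_{\chi+\mu}$, and
hence $\chi\otimes\Escr_C=\Escr_{\chi+C}$. This gives the equivariance by
\S\ref{sec:equiv}.

\medskip\noindent(1)
Choose $\xi_1\in C_1$, $\xi_2\in C_2$ and $\xi\in C\cap[\xi_1,\xi_2]$. Since
$C<C_i$, the half-open segment $(\xi,\xi_i]$ lies in $C_i$. So there is an
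$\varepsilon$, small for $\xi$, with $\xi-\varepsilon\in C_1$ and
$\xi+\varepsilon\in C_2$. Apply Corollary \ref{cor:pair}.

\medskip\noindent(I)
Inside their affine span, $C_1$ and $C_2$ lie on the two sides of their common
facet $C$. So $(C_1,C,C_2)$ is collinear and we are in the situation of (1), with
$\Escr_-=\Escr_{C_1}$ and $\Escr_+=\Escr_{C_2}$. The functor $\phi_{C_1C_2}$ is
the composition $\Escr_-\to\Escr_C/\Dscr_+\to\Escr_+$, and both arrows are
equivalences by \eqref{eq:four}.

\medskip\noindent(T)
Choose $\xi_i\in C_i$ with $\xi_2\in[\xi_1,\xi_3]$. Let $\Tscr\subset D(X/G)$
consist of the objects $M$ for which the counit induces an isomorphism
$\gamma_{\xi_3}\gamma_{\xi_2}M\to\gamma_{\xi_3}M$. This is a triangulated
subcategory closed under coproducts, and it contains $\Escr_{\xi_2}$. We must
show that it contains $\Escr_{\xi_1}$.

Suppose not. The set
$Z=\{\xi\in[\xi_1,\xi_2]\mid\Escr_\xi\not\subset\Tscr\}$ is then non-empty. It is
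closed, being the union of the finitely many non-empty intervals
$[\xi_1,\xi_2]\cap(\mu-\Delta_0)$ with $P_\mu\notin\Tscr$. Let $\xi\neq\xi_2$ be
the point of $Z$ nearest to $\xi_2$. Choose $\varepsilon$, small for $\xi$, with
$\xi+\varepsilon\in(\xi,\xi_2]$, and let $\Kscr$ be as in Proposition
\ref{prop:key}. We have $\Escr_{\xi+\varepsilon}\subset\Tscr$ by the choice of
$\xi$. Both $\xi_2$ and $\xi_3$ are of the form $\xi+t\varepsilon$ with $t\ge1$.
So $\gamma_{\xi_2}$ and $\gamma_{\xi_3}$ kill $\Kscr$, and hence
$\Kscr\subset\Tscr$. Therefore $\Escr_\xi\subset\Tscr$, a contradiction.

\medskip\noindent(2)
Let $C'<C$. Choose $\xi\in C'$ and $\varepsilon$, small for $\xi$, with
$\xi+\varepsilon\in C$. Then $\gamma_{C'C}$ is the projection onto $\Escr_+$ in
$\Escr_\xi=\la\Dscr_+,\Escr_+\ra$, so it preserves compact objects by Corollary
\ref{cor:pair}. So do the $\delta$'s and the action of $X(G)$. Thus all the data
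restrict to the categories $\Escr_C^c$, and (M) and (T) are inherited. The proofs
of (1) and (I) apply unchanged, by the last statement of Corollary
\ref{cor:pair}.\qed

\subsection{Proof of Theorem \ref{th:main}}
It remains to recognize the underlying local system. We recall the definition
from \cite[\S6]{HLSam}. Call $\ell\in X(G)$ \emph{generic} if it is parallel to
no facet of $\Delta_0$. The local system of loc.\ cit.\ is defined when such
characters exist. The semi-stable locus $X^{ss,\ell}$ is the union of the sets
$\{f\ne0\}$, where $f\in\Sym W$ is a $G$-semi-invariant whose weight is a
negative multiple of $\ell$. For a chamber $C$ and generic $\ell$, restriction
$\res_\ell:\Escr_C^c\to D^b(\operatorname{coh}(X^{ss,\ell}/G))$ is an equivalence
\cite[Theorem 3.2]{HLSam}. The local system has fiber $\Escr_C^c$ over $C$, and
translations act by tensor product. A half turn from $C_1$ to an adjacent chamber
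$C_2$ acts by
\begin{equation}\label{eq:HLS}
\res_\ell^{-1}\circ\res_\ell:\Escr^c_{C_1}\to\Escr^c_{C_2},
\end{equation}
where the two half turns correspond to the two sides of the wall to which $\ell$
may point. Half turns and translations generate the fundamental groupoid of the
SKMS. By \S\ref{sec:defs} it is therefore enough to show that \eqref{eq:HLS} is
$\phi_{C_1C_2}$ when $-\ell$ points to the side of $C_2$. The other case then
gives $\phi_{C_2C_1}^{-1}$, by exchanging the chambers.

Take $\xi$ in the common facet, and a positive multiple $\varepsilon$ of $-\ell$
which is small for $\xi$ and satisfies $\xi+\varepsilon\in C_2$. Let
$M\in\Escr^c_{C_1}\subset\Escr_\xi$. By Proposition \ref{prop:key} and Lemma
\ref{lem:formal}, the cone of the counit $\phi_{C_1C_2}M\to M$ lies in a category
generated by complexes $K_{\lambda,\mu}$ with $(\lambda,-\ell)>0$. All weights of
$\Sym(W/W_\lambda)$ pair non-positively with $\lambda$. So each semi-invariant
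$f$ as above vanishes on $X_\lambda$, and hence on $GX_\lambda$, which contains
the support of $K_{\lambda,\mu}$. Thus the counit is an isomorphism on
$X^{ss,\ell}$, that is, $\res_\ell\circ\phi_{C_1C_2}\cong\res_\ell$.\qed

\end{document}
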